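\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\td}{\operatorname{td}}

\title{Torelli up to isogeny for curves on an algebraic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a very general curve in a sufficiently ample linear system on an arbitrary smooth projective surface $S$. We prove that if a power of $JC$ is isogenous to a product of Jacobians, then all the curves involved are isomorphic to $C$. If $S$ is irregular, no power of $JC/\Pic^0(S)$ is isogenous to a product of Jacobians. We also show that a very general plane curve of any degree $d\geq 5$ is determined, among all curves, by the isogeny class of its Jacobian.
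\end{abstract}
\maketitle

Torelli's theorem recovers a curve from its principally polarized Jacobian. The isogeny class of the Jacobian is not enough in genus at most $3$, but Bardelli and Pirola \cite{BP} proved that it determines a very general curve of genus $g\geq 4$. One may ask for which special families of curves this remains true. Marcucci, Naranjo and Pirola \cite{MNP} treated the subvarieties of codimension $c$ in $\mathcal M_g$ with $g>3c+4$, and Naranjo and Pirola \cite{NP} the curves of given gonality. De Gaay Fortman and Schreieder \cite{GS} completed the proof for the subvarieties containing the hyperelliptic locus, and extended it to all powers of the Jacobian.

All these families have at least $2g-1$ moduli. Plane curves, and more generally hypersurface sections of large degree of a fixed surface, have only about $g$. The endomorphisms of their Jacobians were studied by Ciliberto and van der Geer \cite{CG}. Here we settle the isogeny question for these curves, on every surface and for all powers.

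Let $S$ be a smooth projective surface of irregularity $q$. We call a line bundle $L$ \emph{sufficiently ample} if there is a very ample $A$ such that $K_S+A$ and $L-100A$ are globally generated. No attempt is made to optimize the constant. In all statements $D_1,\dots,D_n$ are smooth connected projective curves of positive genus, and $k\geq 1$.

\begin{theorem}\label{main}
Let $L$ be sufficiently ample and let $C\in|L|$ be very general. If $(JC)^k$ is isogenous to $JD_1\times\dots\times JD_n$, then $n=k$ and $D_j\cong C$ for all $j$.
\end{theorem}

The curves $D_j$ are not assumed to lie on $S$, and the isogeny need not respect the polarizations. For irregular surfaces we obtain a second statement.

\begin{theorem}\label{prym}
Let $L$ be sufficiently ample and let $C\in |L|$ be very general. If $q>0$, then no power of $P(C)=JC/\Pic^0(S)$ is isogenous to a product of Jacobians.
\end{theorem}

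Both are special cases of Theorem~\ref{general}. For plane curves and $k=1$, a separate argument gives the optimal range of degrees.

\begin{theorem}\label{plane}
Let $C$ be a very general plane curve of degree $d\geq5$. If $JC$ is isogenous to the Jacobian of a smooth curve $D$, then $D\cong C$.
\end{theorem}

As in \cite{BP} and \cite{GS}, we pass to nodal curves and compare the extension classes of their generalized Jacobians while the nodes move. In those papers the normalization stays fixed, which on a general surface is impossible. We degenerate instead to a reducible curve and use the monodromy of its nodes, in the spirit of Griffiths and Harris \cite{GH}. The main point is to take seven components. Xiao's bound for the fixed part of a family of Jacobians \cite{Xi} then shows that each component of the limit of the $D_j$ is independent of at least one of the seven. Moving that one lets us identify the component. A monodromy argument carries the information back to the smooth curve.

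\medskip

The ground field is $\bC$. A very general point is a point outside a countable union of proper closed subvarieties.

\section{Jacobian lattices and monodromy}

Let $L$ be very ample, let $U\subset|L|$ be the locus of smooth curves, and fix $C\in U$. Put $H=H_1(C,\bZ)$, with intersection form $\langle\ ,\ \rangle$ and monodromy group $\Gamma$, and let $V$ be the kernel of $H\to H_1(S,\bZ)$. We assume $V\neq0$. We need the following facts from Lefschetz theory (see \cite{Vo}, Chapters 1--3).
\begin{enumerate}
\item The map $H\to H_1(S,\bZ)$ is onto.
\item The vanishing cycles $\varepsilon$ span $V$ and form one $\Gamma$-orbit up to sign. The transvections $T_\varepsilon(h)=h+\langle h,\varepsilon\rangle\varepsilon$ generate $\Gamma$.
\item We have $H_\bQ=V_\bQ\oplus V_\bQ^\perp$ as variations of Hodge structure on $U$. The second summand is constant, and the first is absolutely irreducible under $\Gamma$.
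\end{enumerate}
Thus $H_1(P(C),\bQ)=V_\bQ$. A subspace stable under a nontrivial power of $T_\varepsilon$ is stable under $T_\varepsilon$. Hence every subgroup of finite index in $\Gamma$ acts absolutely irreducibly on $V_\bQ$, and we get the following well-known fact (cf.\ \cite{CG}).

\begin{lemma}\label{simple}
Let $S$ and $L$ be defined over a countable algebraically closed field $\bK\subset\bC$, and let $C$ be generic over $\bK$. Then $\End P(C)=\bZ$, and $P(C)$ is not isogenous to an abelian variety defined over $\bK$.
\end{lemma}

Fix an abelian variety $F$, possibly zero, and consider the variation of Hodge structure on $U$ with fibre
\[ N=(V_\bQ\otimes\bQ^k)\oplus H_1(F,\bQ). \]
We polarize it by the sum of a rational polarization of $F$ and of $\langle\ ,\ \rangle\otimes\beta$, where $\beta$ is a positive definite symmetric form on $\bQ^k$.

\begin{definition}
A lattice $\Lambda\subset N$, unimodular for such a polarization, is a \emph{Jacobian lattice} if its parallel transport along every path in $U$ defines a principally polarized abelian variety which is a product of Jacobians.
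\end{definition}

If $\Lambda$ is a Jacobian lattice, then so is $\gamma\Lambda$ for every $\gamma\in\Gamma$.

\begin{lemma}\label{spread}
For $C$ very general, any isogeny between $P(C)^k\times F$ and $\prod JD_j$ identifies $\bigoplus H_1(D_j,\bZ)$, with its intersection form, with a Jacobian lattice.
\end{lemma}
\begin{proof}
By Lemma~\ref{simple}, every polarization of $P(C)^k\times F$ has the form above. There are countably many pairs consisting of such a polarization and a unimodular lattice. Each pair defines a morphism from a connected finite \'etale cover of $U$ to a moduli space of principally polarized abelian varieties. The products of Jacobians form a Zariski closed subset of that space. If its preimage is not the whole cover, then it contains no point over a very general $C$.
\end{proof}

The next proposition reduces the study of $\Lambda$ to that of one $\Gamma$-orbit. For $0\ne v\in V_\bQ$ put
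\[ M(v)=\{\mu\in\bQ^k : v\otimes\mu\in\Lambda\}. \]

\begin{proposition}\label{mono}
Let $\Lambda\subset N$ be unimodular, and let $\eta\in V$ satisfy $\langle\eta,V\rangle=\bZ$. Suppose that $M(\gamma\eta)$ contains a unimodular lattice of $(\bQ^k,\beta)$ for every $\gamma\in\Gamma$. Then $M=M(\eta)$ is unimodular, and $V\otimes M\subset\Lambda$.
\end{proposition}
\begin{proof}
We first show that the lattices $M(\gamma\eta)$ are unimodular and all equal. For this we may localize all lattices at a prime $\ell$. Choose a vanishing cycle $\varepsilon$ with $\langle\eta,\varepsilon\rangle$ prime to $\ell$, and put $\eta'=T_\varepsilon\eta$. Then $\langle\eta,\eta'\rangle=\langle\eta,\varepsilon\rangle^2$ is a unit, so $\eta$ and $\eta'$ span a unimodular plane $\Pi$.

Let $M'\subset M(\gamma\eta)$ and $M''\subset M(\gamma\eta')$ be unimodular. Since the form is integral on $\Lambda$, the form $\beta$ pairs $M(\gamma\eta)$ and $M(\gamma\eta')$ integrally. Therefore
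\[ M(\gamma\eta)\subset M''\subset M(\gamma\eta')\subset M'\subset M(\gamma\eta), \]
and all these lattices coincide. It follows that $\gamma\Pi\otimes M(\gamma\eta)$ is a unimodular sublattice of $\Lambda$, hence a direct summand. So $M(v)=M(\gamma\eta)$ for every primitive $v\in\gamma\Pi$.

Given any vanishing cycle $\theta$, choose such a $v$ orthogonal to $\theta$. Then $v$ is also a primitive vector of $T_\theta\gamma\Pi$, whence $M(T_\theta\gamma\eta)=M(\gamma\eta)$. As the $T_\theta$ generate $\Gamma$, our assertion follows.

It remains to see that $\Gamma\eta$ spans $V$. The span is $\Gamma$-stable and contains $T_\varepsilon\eta-\eta=\langle\eta,\varepsilon\rangle\varepsilon$. So it contains $\langle\eta,\varepsilon\rangle V$ for every vanishing cycle $\varepsilon$, and the integers $\langle\eta,\varepsilon\rangle$ generate $\bZ$.
\end{proof}

\section{The nodes of a curve with seven components}

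In this section and the next, $L$ is sufficiently ample. Put
\[ L_1=\dots=L_6=6A,\qquad L_7=L-36A. \]
The bundles $L_i$ and $K_S+L_i$ are very ample, and any six distinct points impose independent conditions on their sections.

Fix a countable algebraically closed field $\bK\subset\bC$ over which $S$, $A$, $L$ and $F$ are defined. Choose $(C_1,\dots,C_7)\in\prod|L_i|$ generic over $\bK$. Then $C_0=C_1\cup\dots\cup C_7$ is a nodal curve in $|L|$. Write $g_i$ for the genus of $C_i$, and set
\[ P_i=P(C_i),\qquad E_{ij}=C_i\cap C_j,\qquad E_i=\bigcup_{j\neq i}E_{ij}. \]
Each $E_{ij}$ has at least $36$ elements. For $I\subset\{1,\dots,7\}$, let $\bK_I\subset\bC$ be the algebraic closure of the field generated over $\bK$ by the points $C_i\in|L_i|$ with $i\in I$. We abbreviate $\bK_{\{i\}}$ to $\bK_i$.

Using a base point in $C_i(\bK_i)$, we regard points of $C_i$ as points of $P_i$. The cotangent space of $P_i$ is the image of $H^0(S,K_S+L_i)$ in $H^0(C_i,K_{C_i})$. Hence $C_i\to P_i$ is an immersion, its Gauss map $\kappa_i$ is an embedding, and
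\begin{equation}\label{six}
\text{any six distinct points of $\kappa_i(C_i)$ are linearly independent.}
\end{equation}
In particular $\dim P_i\geq6$.

Now fix a nonempty proper subset $I$. If $Y$ is an abelian variety over $\bK_I$ and $u\in Y(\bC)\otimes\bQ$, let $\td(u)$ be the transcendence degree over $\bK_I$ of a point representing a nonzero multiple of $u$. Pulling back invariant forms gives a tensor $du\in\operatorname{Lie}(Y)\otimes\Omega_{\bC/\bK_I}$. It is additive in $u$, and its rank is $\td(u)$. We call $u$ \emph{constant} if $\td(u)=0$. We call a node \emph{moving} if it lies in some $E_{ij}$ with $i\in I$ and $j\notin I$.

\begin{lemma}\label{nodes}
Any six distinct moving nodes are algebraically independent over $\bK_I$. For $i\in I$, every permutation of the moving nodes of $C_i$ which preserves each $E_{ij}$ is induced by an automorphism of $\bC$ over $\bK_I$.
\end{lemma}
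\begin{proof}
The curves $C_j$ with $j\notin I$ are independent over the algebraically closed field $\bK_I$, so we may treat one $j$ at a time. If $C_j$ is deformed in the direction of $s\in H^0(S,L_j)$, a node $p\in E_{ij}$ moves along $C_i$ with velocity a nonzero multiple of $s(p)$. Six such values can be prescribed, which gives the first assertion. The second is the uniform position theorem for $C_i$ embedded by $|L_j|$ (\cite{ACGH}, Chapter III).
\end{proof}

\begin{lemma}\label{short}
Let $i\in I$, and let $u=\sum_{p\in E_i}p\otimes\mu_p\in P_i(\bC)\otimes\bQ^k$ satisfy $\td(u)\leq2$. Then there is a set $R\subset E_i$ of exactly $\td(u)$ moving nodes such that $\mu_p$ is independent of $p\in E_{ij}\setminus R$ for each $j\notin I$, and
\[ u=\sum_{p\in R}p\otimes\nu_p+\text{\rm constant},\qquad \nu_p\neq0. \]
\end{lemma}
\begin{proof}
By \eqref{six} and Lemma~\ref{nodes}, a sum of $r\leq6$ terms $p\otimes\nu_p$, with distinct moving nodes $p$ and $\nu_p\ne0$, has transcendence degree $r$.

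Choose a maximal collection of disjoint pairs $\{p,p'\}$, each contained in some $E_{ij}$ with $j\notin I$, such that $\mu_p\neq\mu_{p'}$. Suppose there are at least three. Let $\sigma$ be an automorphism of $\bC$ over $\bK_I$ acting on $E_i$ as the product of three of the corresponding transpositions. Then $u-\sigma u$ is a sum of three terms $(p-p')\otimes(\mu_p-\mu_{p'})$, so $\td(u-\sigma u)=6$. This contradicts $\td(u-\sigma u)\leq2\td(u)\leq4$.

Thus, apart from at most four nodes, $\mu_p$ takes a single value on each $E_{ij}$ with $j\notin I$. The sum $\sum_{p\in E_{ij}}p$ is constant, since it is a divisor of $L_j|_{C_i}$, and the nodes which are not moving are constant too. Subtracting these terms, we obtain an expression as in the statement with $|R|\leq4$. By the first paragraph, $|R|=\td(u)$.
\end{proof}

\section{The limit curve of a Jacobian lattice}

Throughout this section, $\Lambda\subset N$ is a Jacobian lattice and $\dim F\leq kq$.

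We recall the limit mixed Hodge structure of a semistable family of curves over a disc (see \cite{Ca}, \cite{Al}). Let $W$ be the span of the vanishing cycles $\delta_p$ of the nodes, in the homology $H_1$ of a nearby fibre. Then $W^\perp/W$ is the homology of the normalization of the central fibre. The quotient $H_1/W^\perp=\Hom(W,\bZ)$ is the group of cycles $c=(c_p)$ of the dual graph. If the family has local equation $xy=\tau^{t_p}$ at $p$, the logarithm of the monodromy gives the \emph{monodromy form} $\sum t_pc_pc'_p$ on cycles. The extension $H_1/W$ is described by the map
\[ c\longmapsto\partial c=\sum c_p(p^+-p^-) \]
to the Jacobian of the normalization, where $p^\pm$ are the two branches at $p$. After tensoring with $\bQ$, these data depend only on the polarized rational variation of Hodge structure.

We take the base point $C$ close to $C_0$, and from now on $W\subset V$ and $\delta_p$ refer to $C_0$. Let $Z$ be the group of cycles of the dual graph of $C_0$. When we consider nodes in $E_i$, we orient them so that $p^+\in C_i$. Since $H_1(C_1,\bZ)\to H_1(S,\bZ)$ is onto, we have
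\begin{equation}\label{onto}
H=V+W^\perp,\qquad\text{so that}\qquad V\to Z=\Hom(W,\bZ)\ \text{ is onto.}
\end{equation}
Let $Z_\Lambda$ be the image of $\Lambda$ in $Z\otimes\bQ^k$. Its elements have coefficients $c_p\in\bQ^k$. Finally, we mark four nodes in each $E_{ij}$, so $84$ nodes in all.

\begin{lemma}\label{arc}
There is an algebraic one-parameter smoothing of $C_0$ in $|L|$ with the following property. Let $\pi\in\End(Z_\Lambda)$ be an orthogonal projector for the form $Q_t(c,c')=\sum t_p\beta(c_p,c'_p)$. Then for all $i\neq j$ there is $\pi_{ij}\in\End(\bQ^k)$ such that $(\pi c)_p=\pi_{ij}(c_p)$ for all $c$ and all marked $p\in E_{ij}$.
\end{lemma}
\begin{proof}
The differential of the smoothing parameter of a node $p$ is evaluation at $p$, and any $85$ points impose independent conditions on $L$. So the parameters of the marked nodes are part of a coordinate system on $|L|$ at $C_0$, and some further coordinate axis smooths every unmarked node to first order. Up to a common factor, we can therefore realize $t_p=1$ at the unmarked nodes and any rational values $t_p\in[2,3]$ at the marked ones. By truncation the arc can be taken algebraic.

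As $t$ runs over $[2,3]^{84}$, the forms $Q_t$ are uniformly equivalent. Hence only finitely many elements of $\End(Z_\Lambda)$ are orthogonal projectors for one of them. For each of these, being self-adjoint is an affine linear condition on $t$. We choose a rational $t$ satisfying none of the nontrivial conditions.

Then any $\pi$ as in the statement is self-adjoint for the form $\beta(c_p,c'_p)$, for each marked $p$. So $(\pi c)_p=\pi_p(c_p)$ for a $\beta$-self-adjoint endomorphism $\pi_p$ of $\bQ^k$. Let $z\in Z_\bQ$ represent the functional $c\mapsto c_p$ with respect to the monodromy form of $C_0$. By self-adjointness,
\[ \pi(z\otimes\mu)=z\otimes\pi_p\mu . \]
Taking the coefficient at another marked node $p'\in E_{ij}$, we get $z_{p'}\pi_{p'}=z_{p'}\pi_p$. It remains to check that $z_{p'}\neq0$. The nonzero cycle $z$ is not supported on $p$ alone, so $z_p=\sum_r t_rz_r^2>t_pz_p^2$, and $t_pz_p<1$. Pairing $z$ with the cycle $p-p'$ gives $t_pz_p-t_{p'}z_{p'}=1$. Hence $z_{p'}<0$.
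\end{proof}

We fix such a smoothing. After a finite base change, $\Lambda$ is the homology of a semistable family of possibly disconnected curves along it. Let $D_0$ be the central fibre and $\widetilde D_0$ its normalization. The group of cycles of the dual graph of $D_0$ is $Z_\Lambda$, and the monodromy form is a multiple of $Q_t$. We write $\partial'c$ for the extension class of $D_0$, and $\partial_Xc$ for the part of this divisor lying on a component $X$ of $\widetilde D_0$.

Homomorphisms of abelian varieties will now be taken with rational coefficients. Let $B$ be the identity component of the kernel of $\prod JC_i\to\Alb(S)$. Then $H_1(B,\bQ)=(V\cap W^\perp)_\bQ/W_\bQ$, and $B$ is isogenous to $\prod P_i\times\Alb(S)^6$. The decomposition of $N$ gives an isometric embedding
\[ \alpha\colon B\otimes\bQ^k\longrightarrow J\widetilde D_0, \]
with orthogonal complement $F$, such that
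\begin{equation}\label{ext}
\partial'c=\alpha(\partial c)\quad\text{in }J\widetilde D_0(\bC)\otimes\bQ,\qquad c\in Z\otimes\bQ^k.
\end{equation}
In particular,
\begin{equation}\label{dim}
\dim J\widetilde D_0=k\sum g_i-kq+\dim F\leq k\sum g_i.
\end{equation}

By Lemma~\ref{simple}, the $P_i$ are simple, pairwise non-isogenous, and not isogenous to factors of $\Alb(S)\times F$. So the $P_i$-isotypic part of $JX$ is $\alpha(P_i\otimes U_{X,i})$ for a subspace $U_{X,i}\subset\bQ^k$, and $\bQ^k=\bigoplus_XU_{X,i}$ is an orthogonal decomposition. Let $\rho_i\colon\bQ^k\to U_{X,i}$ and $\varphi_i\colon JX\to P_i\otimes U_{X,i}$ be the projections. Then \eqref{ext} gives
\begin{equation}\label{extX}
\varphi_i(\partial_Xc)=\sum_{p\in E_i}p\otimes\rho_i(c_p).
\end{equation}

We will use the following theorem of Xiao \cite{Xi}: \emph{the fixed part of the Jacobian of a non-isotrivial one-parameter family of curves of genus $g\geq2$ has dimension at most $(5g+1)/6$.}

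\begin{proposition}\label{comp}
We have $\dim F=kq$. For each $i$ there are exactly $k$ components $X$ with $U_{X,i}\neq0$. Each of them comes with an isomorphism $\iota\colon X\to C_i$ and a vector $\nu\in\bQ^k$ such that $\varphi_i=\iota_*\otimes\nu$, and these $k$ vectors form an orthonormal basis of $(\bQ^k,\beta)$. The $7k$ components so obtained are distinct, and all the others are rational.
\end{proposition}
\begin{proof}
Let $X$ be a component for which $I=\{i: U_{X,i}\neq0\}$ is nonempty. Its Jacobian is isogenous to an abelian variety defined over $\bK_I$. By Torelli's theorem $X$ is defined over $\bK_I$, and so are the $\varphi_i$. We fix a base point in $X(\bK_I)$.

\smallskip
\emph{Step 1: $I$ is a proper subset.} Otherwise $X$ has genus $g\geq42$, and for some $i$ the $P_i$-isotypic part of $JX$ has dimension at most $g/7$. Let $C_i$ vary while the six other curves stay fixed. This gives a non-isotrivial family of curves of genus $g$ whose Jacobian has a fixed part of dimension at least $6g/7$. By Xiao's theorem $6g/7\leq(5g+1)/6$, that is $g\leq7$, a contradiction.

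We can therefore apply Section 2 to $I$.

\smallskip
\emph{Step 2: three independent branches.} The lattice $Z_\Lambda$ is the orthogonal direct sum of the cycle groups of the blocks of the dual graph of $D_0$, where loops count as blocks. Lemma~\ref{arc} applies to the corresponding projectors, whose sum is the identity. Fix $i\in I$ and $j\notin I$. Then there are a block, with projector $\pi$, and a vector $\mu$ such that $\rho_i\pi_{ij}(\mu)\neq0$.

Choose $z\in Z$ with four distinct coefficients at the marked nodes of $E_{ij}$, and put $c=\pi(z\otimes\mu)$. The vectors $\rho_i(c_p)$ take at least four values on $E_{ij}$. By \eqref{extX} and Lemma~\ref{short}, $\td\varphi_i(\partial_Xc)\geq3$. So our block has three branches $x_1,x_2,x_3\in X$ which are algebraically independent over $\bK_I$.

\smallskip
\emph{Step 3: $X$ dominates $C_i$.} Now let $i\in I$ be arbitrary. Any two edges of a block lie on a circuit. So for $a\neq b$ there is a cycle $c$ with $\partial_Xc=x_a-x_b$. The curve $\varphi_i(X)$ generates an abelian variety of dimension greater than one, so its Gauss map is not constant, and $\td\varphi_i(x_a-x_b)=2$. By \eqref{extX} and Lemma~\ref{short},
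\begin{equation}\label{pair}
\varphi_i(x_a)-\varphi_i(x_b)=\sum_{p\in R_{ab}}p\otimes\nu^{ab}_p+\text{constant},
\end{equation}
where $R_{ab}$ consists of two moving nodes on $C_i$. The fields $\bK_I(x_a,x_b)$ and $\bK_I(R_{ab})$ have the same algebraic closure.

The set $R_{12}\cup R_{13}$ thus has transcendence degree three, and by Lemma~\ref{nodes} it has three elements. The node $p_1$ common to $R_{12}$ and $R_{13}$ is algebraic over both $\bK_I(x_1,x_2)$ and $\bK_I(x_1,x_3)$, hence over $\bK_I(x_1)$. Likewise $R_{12}$ contains a node $p_2$ algebraic over $\bK_I(x_2)$, and necessarily $R_{12}=\{p_1,p_2\}$. Put $\nu=\nu^{12}_{p_1}$. By \eqref{pair}, the element $\varphi_i(x_1)-p_1\otimes\nu$ is algebraic over both $\bK_I(x_1)$ and $\bK_I(x_2)$. Therefore
\begin{equation}\label{one}
\varphi_i(x_1)=p_1\otimes\nu+\text{constant}.
\end{equation}

Two different indices in $I$ would give two distinct moving nodes algebraic over $\bK_I(x_1)$, against Lemma~\ref{nodes}. So $I=\{i\}$. Since $x_1$ is a generic point of $X$ over $\bK_i$, equation \eqref{one} shows that $U_{X,i}=\bQ\nu$. Differentiating \eqref{one}, we see that the Gauss map of $\varphi_i|_X$ sends $x_1$ to $\kappa_i(p_1)$. As $\kappa_i$ is an embedding, we obtain a nonconstant morphism $\iota\colon X\to C_i$ over $\bK_i$ with $\iota(x_1)=p_1$. Now \eqref{one} says that $\varphi_i=\iota_*\otimes\nu$.

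\smallskip
\emph{Step 4: counting genera.} For each $i$ we have found $k$ components of genus at least $g_i$, and no component occurs for two values of $i$. So equality holds in \eqref{dim}, each $\iota$ is an isomorphism, and the remaining components are rational. Finally $\alpha(v\otimes\nu)=\iota_*^{-1}(v)$ for $v$ in the $P_i$-isotypic part of $H_1(C_i,\bQ)$. Both $\alpha$ and $\iota_*$ are isometric, so $\beta(\nu,\nu)=1$.
\end{proof}

Let $M_i\subset\bQ^k$ be the unimodular lattice spanned by the orthonormal basis attached to $i$. The maps $y\otimes\nu\mapsto\iota_*^{-1}(y)$ define an isomorphism of principally polarized abelian varieties
\[ \alpha'\colon\prod_iJC_i\otimes M_i\longrightarrow J\widetilde D_0, \]
which agrees with $\alpha$ on each $P_i\otimes\bQ^k$.

\begin{proposition}\label{cycles}
\begin{enumerate}
\item For $p,p'\in E_{ij}$ we have $(\delta_p-\delta_{p'})\otimes M_i\subset\Lambda$.
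\item The maps $\alpha$ and $\alpha'$ agree on all of $B\otimes\bQ^k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(X,\iota,\nu)$ be as in Proposition~\ref{comp}. We identify $X$ with $C_i$ and take $I=\{i\}$. Equation \eqref{extX} becomes
\begin{equation}\label{extC}
\partial_Xc=\sum_{p\in E_i}\beta(c_p,\nu)\,p\quad\text{in }P_i(\bC)\otimes\bQ.
\end{equation}
Suppose that a branch $x\in X$ lies on a circuit $c$, so that $\partial_Xc=\pm(x-x')$ with $x'\neq x$. By \eqref{extC} and Lemma~\ref{short}, $x-x'$ is the sum of a constant and a combination of at most two nodes. Differentiating and using \eqref{six}, we find that either $x\in E_i$ or $x\in C_i(\bK_i)$.

So for any $c\in Z_\Lambda$, the divisor $\partial_Xc$ is the sum of a divisor defined over $\bK_i$ and of $\sum_{p\in E_i}n_p(c)\,p$, with $n_p(c)\in\bZ$. By \eqref{extC}, the element $\sum(n_p(c)-\beta(c_p,\nu))\,p$ is constant. Lemma~\ref{short} now shows that
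\begin{equation}\label{const}
n_p(c)-\beta(c_p,\nu)\ \text{ is independent of }p\in E_{ij},\text{ for each }j\ne i.
\end{equation}
In particular $\beta(c_p-c_{p'},\nu)\in\bZ$ for $p,p'\in E_{ij}$. This means that $(\delta_p-\delta_{p'})\otimes\nu$ pairs integrally with the unimodular lattice $\Lambda$, which proves the first assertion.

By \eqref{const}, the $\bQ$-divisor $\partial_Xc-\sum\beta(c_p,\nu)\,p$ is a combination of points of $C_i(\bK_i)$ and of the divisors $E_{ij}$. Its class in $JC_i(\bC)\otimes\bQ$ is therefore constant. Let
\[ \theta_i\colon B\otimes\bQ^k\longrightarrow JC_i\otimes\bQ^k \]
be the $i$-th component of the difference between $\alpha'^{-1}\alpha$ and the inclusion. By \eqref{ext}, we have shown that $\theta_i(\partial c)$ is constant for every $c$.

The map $\theta_i$ kills every $P_l\otimes\bQ^k$. So it factors through $\overline B\otimes\bQ^k$, where $\overline B$ is the kernel of the sum map $\Alb(S)^7\to\Alb(S)$, and the induced homomorphism is defined over $\bK_i$. For $j\neq i$, let $\Delta_j\colon\Alb(S)\to\overline B$ place $a$ in position $i$ and $-a$ in position $j$. Take $c=(p-p')\otimes\mu$ with $p\neq p'$ in $E_{ij}$. Then $\partial c$ maps to $\Delta_j(\operatorname{alb}(p)-\operatorname{alb}(p'))\otimes\mu$. The pair $(p,p')$ is generic in $C_i\times C_i$ over $\bK_i$, and $C_i$ generates $\Alb(S)$. Hence $\theta_i$ vanishes on $\Delta_j(\Alb(S))\otimes\bQ^k$. The images of the $\Delta_j$ generate $\overline B$, so $\theta_i=0$ for all $i$.
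\end{proof}

\section{Plane curves of small degree}

For plane curves and $k=1$ we can degenerate to irreducible curves, and reduce to the theorem of Bardelli and Pirola in genus four. This section uses only Section 1 and the facts recalled at the beginning of Section 3.

Let $H$ be a unimodular symplectic lattice. A \emph{quadratic form} on $H$ is a map $\omega\colon H\to\bZ/2$ with $\omega(a+b)=\omega(a)+\omega(b)+\langle a,b\rangle$. For a primitive isotropic sublattice $W\subset H$ and a lattice $\Lambda\subset H_\bQ$, let $\Lambda_W$ be the image of $\Lambda\cap W_\bQ^\perp$ in $W_\bQ^\perp/W_\bQ$.

\begin{lemma}\label{reduction}
Let $H$ have rank at least $6$, let $\omega$ be a quadratic form on $H$, and let $\Lambda\subset H_\bQ$ be unimodular. If $\Lambda_{\bZ\delta}=H_{\bZ\delta}$ for every primitive $\delta$ with $\omega(\delta)=1$, then $\Lambda=H$.
\end{lemma}
\begin{proof}
Otherwise there are a prime $\ell$ and a primitive $v\in H$ such that $\langle v,H\cap\Lambda\rangle\subset\ell\bZ$. Choose mutually orthogonal unimodular planes $\Pi_1,\Pi_2,\Pi_3\subset H$ with $v\in\Pi_1$. Every unimodular plane contains a primitive vector on which $\omega=1$. Take such vectors $\delta\in\Pi_2$ and $\delta'\in\Pi_3$, and take $h\in\Pi_1$ and $h'\in\Pi_2$ with $\langle v,h\rangle=\langle\delta,h'\rangle=1$.

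By hypothesis $\Lambda$ contains $h+a\delta$ and $h'+a'\delta'$ for some $a,a'\in\bQ$. Their product is $a$, so $a\in\bZ$. Then $h+a\delta\in H\cap\Lambda$ and $\langle v,h+a\delta\rangle=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Here $V=H$ has rank $2g\geq12$. By Lemma~\ref{spread}, the isogeny gives a Jacobian lattice $\Lambda\subset H_\bQ$, unimodular for $\beta\langle\ ,\ \rangle$ with $\beta\in\bQ_{>0}$.

A very general curve $X$ of genus $4$ has a nodal plane model of degree $d$. Let $W_0\subset H$ be spanned by the vanishing cycles of its $g-4$ nodes. Then $\Lambda_{W_0}$ is the homology of the normalization of a limit of $D$, whose Jacobian is isogenous to $JX$. By \cite{BP}, no curve other than $X$ has Jacobian isogenous to $JX$. Since $\End(JX)=\bZ$, we get $\Lambda_{W_0}=aH_{W_0}$ with $a\in\bQ_{>0}$ and $\beta a^2=1$. After rescaling we may assume that $\beta=1$. The same argument, applied to all translates of $\Lambda$, then gives $\Lambda_W=H_W$ for all $W\in\Gamma W_0$.

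By Beauville \cite{Be}, $\Gamma$ is the full symplectic group if $d$ is even, and the stabilizer of a quadratic form $\omega$ if $d$ is odd. In the odd case $\omega=1$ on vanishing cycles. The nodes of a plane curve can be smoothed independently, so $\omega|_{W_0}\neq0$. In the even case we choose any $\omega$ with this property.

Let $W$ be primitive isotropic of rank $r$ with $\omega|_W\neq0$. Choose a symplectic basis $e_i,f_i$ of $H$ with $W=\langle e_1,\dots,e_r\rangle$ and $\omega(e_1)=1$. Adding $e_1$ where necessary and correcting $f_1$, we can arrange that $\omega(e_i)=\omega(f_i)=0$ for $i\geq2$. Then $\omega(f_1)$ is the Arf invariant of $\omega$. So the stabilizer of $\omega$ is transitive on these $W$ for each $r$, and $\Lambda_W=H_W$ holds for all those of rank $g-4$.

Applying Lemma~\ref{reduction} to $H_W$, with any quadratic form, we obtain the same equality for $r=g-5,\dots,1$ in turn. A last application gives $\Lambda=H$, and $D\cong C$ by Torelli's theorem.
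\end{proof}

\section{Proof of the main theorem}

Theorems~\ref{main} and \ref{prym} are the cases $F=\Alb(S)^k$ and $F=0$ of the following statement.

\begin{theorem}\label{general}
Let $L$ be sufficiently ample, let $F$ be a fixed abelian variety with $\dim F\leq kq$, and let $C\in|L|$ be very general. If $P(C)^k\times F$ is isogenous to $JD_1\times\dots\times JD_n$, then $\dim F=kq$, $n=k$, and $D_j\cong C$ for all $j$.
\end{theorem}
\begin{proof}
By Lemma~\ref{spread}, $\Lambda=\bigoplus H_1(D_j,\bZ)$ is a Jacobian lattice. We transport it to a base point near $C_0$. Proposition~\ref{comp} gives $\dim F=kq$.

Take distinct nodes $p,p',p''\in E_{ij}$ and put $\eta=\delta_p-\delta_{p'}$. By \eqref{onto} the cycle $p-p''$ lifts to $V$, so $\langle\eta,V\rangle=\bZ$. The first part of Proposition~\ref{cycles}, applied to the Jacobian lattice $\gamma^{-1}\Lambda$, shows that $M(\gamma\eta)$ contains a unimodular lattice for every $\gamma\in\Gamma$. By Proposition~\ref{mono}, $M(\eta)$ is unimodular. It contains $M_i$ and $M_j$, and so equals both. Hence all the $M_i$ are equal to one lattice $M$ with an orthonormal basis, and
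\begin{equation}\label{VM}
V\otimes M\subset\Lambda.
\end{equation}

Next we deal with the constant part. The orthogonal complement of $H_1(B,\bQ)$ in $\bigoplus H_1(C_i,\bQ)$ is the constant Hodge structure $V_\bQ^\perp$. By the second part of Proposition~\ref{cycles}, $\alpha'$ restricts to a Hodge isometry $V_\bQ^\perp\otimes\bQ^k\to H_1(F,\bQ)$. Together with the identity of $V_\bQ\otimes\bQ^k$, this identifies the polarized variations $H_\bQ\otimes\bQ^k$ and $N$ on $U$. The induced map on $(W^\perp/W)\otimes\bQ^k$ is $\alpha'$, and it carries $(W^\perp/W)\otimes M$ onto $H_1(\widetilde D_0,\bZ)$.

So for each $h\in W^\perp\otimes M$ there is $w\in W\otimes\bQ^k$ with $h+w\in\Lambda$. Both $h$ and, by \eqref{VM}, $h+w$ pair integrally with $V\otimes M$. Therefore $w$ does too. Since $V\to\Hom(W,\bZ)$ is onto and $M$ is unimodular, we get
\[ w\in W\otimes M\subset V\otimes M\subset\Lambda, \]
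and thus $h\in\Lambda$. By \eqref{onto} and \eqref{VM} it follows that $H\otimes M\subset\Lambda$. Both lattices are unimodular, so they are equal.

This equality is preserved by parallel transport. Hence $JD_1\times\dots\times JD_n$ is isomorphic to $(JC)^k$ as a principally polarized abelian variety. The decomposition into indecomposable principally polarized factors is unique, so $n=k$, and Torelli's theorem gives $D_j\cong C$ for all $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
V.~Alexeev,
\newblock {\em Compactified Jacobians and Torelli map}.
\newblock Publ. Res. Inst. Math. Sci. 40 (2004), 1241--1265.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\newblock Geometry of algebraic curves. Volume I.
\newblock Grundlehren der Mathematischen Wissenschaften 267. Springer-Verlag, 1985.

\bibitem{BP}
F.~Bardelli and G.~P.~Pirola,
\newblock {\em Curves of genus $g$ lying on a $g$-dimensional Jacobian variety}.
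\newblock Invent. Math. 95 (1989), 263--276.

\bibitem{Be}
A.~Beauville,
\newblock {\em Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}.
\newblock Complex analysis and algebraic geometry (G\"ottingen, 1985), 8--18, Lecture Notes in Math. 1194, Springer, 1986.

\bibitem{Ca}
J.~Carlson,
\newblock {\em Extensions of mixed Hodge structures}.
\newblock Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), 107--127, Sijthoff \& Noordhoff, 1980.

\bibitem{CG}
C.~Ciliberto and G.~van der Geer,
\newblock {\em On the Jacobian of a hyperplane section of a surface}.
\newblock Classification of irregular varieties (Trento, 1990), 33--40, Lecture Notes in Math. 1515, Springer, 1992.

\bibitem{GS}
O.~de Gaay Fortman and S.~Schreieder,
\newblock {\em Abelian varieties with no power isogenous to a Jacobian}.
\newblock arXiv:2401.06577.

\bibitem{GH}
P.~Griffiths and J.~Harris,
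\newblock {\em On the Noether--Lefschetz theorem and some remarks on codimension-two cycles}.
\newblock Math. Ann. 271 (1985), 31--51.

\bibitem{MNP}
V.~Marcucci, J.~C.~Naranjo and G.~P.~Pirola,
\newblock {\em Isogenies of Jacobians}.
\newblock Algebr. Geom. 3 (2016), 424--440.

\bibitem{NP}
J.~C.~Naranjo and G.~P.~Pirola,
\newblock {\em Hyperelliptic Jacobians and isogenies}.
\newblock Adv. Math. 335 (2018), 896--909.

\bibitem{Vo}
C.~Voisin,
\newblock Hodge theory and complex algebraic geometry II.
\newblock Cambridge Studies in Advanced Mathematics 77. Cambridge University Press, 2003.

\bibitem{Xi}
G.~Xiao,
\newblock {\em Fibered algebraic surfaces with low slope}.
\newblock Math. Ann. 276 (1987), 449--466.

\end{thebibliography}
\end{document}
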